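# Mirror symmetry for the Fargues–Fontaine curve in families

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper determines the mirror of a torus whose Floer theory is twisted by a local system of Banach rings. For Witt vector coefficients, the mirror is a single flat family containing the relative Fargues–Fontaine curves of all local fields with a given residue field.

### 1.1. The relative Fargues–Fontaine curve

Let $E$ be a nonarchimedean local field with uniformizer $\pi$ and residue field $\mathbf F_q$ of characteristic $p$. Let $R$ be a nonzero perfectoid Tate $\mathbf F_q$-algebra with pseudo-uniformizer $\varpi$, and put $v(c)=\sup\{e\in\mathbf Z[1/p]:c\in\varpi^eR^\circ\}$. The ring
$$B_E^b=W_{\mathcal O_E}(R^\circ)[1/\pi,1/[\varpi]]$$
consists of the series $\sum_{n\gg-\infty}[c_n]\pi^n$ with bounded coefficients. (In equal characteristic $W_{\mathcal O_E}(R^\circ)=R^\circ[[\pi]]$.) Let $B_E$ be its completion for the valuations
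$$\inf_n\,(v(c_n)+n\rho),\qquad \rho>0,\tag{1.1.1}$$
and let $\varphi$ be the $q$-Frobenius. The relative curve is
$$FF_E(R)=\operatorname{Proj}\bigoplus_{m\ge0}B_E^{\varphi=\pi^m}.$$
When $R$ is a field this is the curve of [FF]. General $R$ are needed to form the moduli stack of bundles [KL], [FS]. For such $R$ the scheme need not be noetherian, and its bundles are no longer classified by slopes.

### 1.2. The Dehn twist ring

Let $T=\mathbf R^2/\mathbf Z^2$, and let $L_{(m)}$ be the image of the line $y=-mx$. Counting triangles, weighted by powers of a Novikov parameter $t$, makes $\bigoplus_{m>0}\mathrm{CF}(L_{(0)},L_{(m)})$ a graded ring [Z]. Lekili and Perutz [LP], refining [PZ], showed that it defines the Tate curve over $\mathbf Z[[t]]$, and that the Fukaya category is the category of perfect complexes on that curve.

Lekili and Treumann [LT] twisted these counts by a local system of rings, or "$F$-field". For formal $t$ they describe the twisted ring by theta series [LT, §1.12]. Their main theorem [LT, §1.14] concerns an algebraically closed perfectoid field $C$ of characteristic $p$ with Frobenius holonomy. Triangle sums with coefficients in the maximal ideal then converge at $t=1$, and they give the positive part of the graded ring of $FF_{\mathbf F_p((z))}(C)$. No category is obtained at $t=1$, because other polygon sums diverge and Floer cohomology changes under Hamiltonian isotopy.

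We construct the category and identify it while letting all the data vary: the coefficient ring, the local field, the Novikov parameter and both holonomies.

### 1.3. $F$-fields of Banach rings

A *Banach ring* is an associative ring $A$ that is separated and complete for a function $v:A\to\mathbf R\cup\{\infty\}$ with $v(0)=\infty$, $v(1)=0$, $v(a-b)\ge\min(v(a),v(b))$ and $v(ab)\ge v(a)+v(b)$.

An *$F$-field* consists of such a ring, commuting automorphisms $\sigma,\tau$, and a central element $t$ fixed by both. We require
$$v\circ\tau=v,\qquad v\circ\sigma=v/\lambda\quad\text{for some }\lambda\ge1.$$
The deck transformations $(1,0)$ and $(0,1)$ act by $\sigma$ and $\tau$, which defines a local system $\underline A$ on $T$. We consider two types.

- **Type I.** Here $\lambda>1$, $t$ is invertible, and there is a unit $\varpi$ with $v(\varpi)=-v(\varpi^{-1})>0$. Put $\mathfrak a=\{a:v(a)>0\}$.
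- **Type II.** Here $\lambda=1$ and $v(t)>0$. Put $\mathfrak a=A$.

The ring $R$ of §1.1, with $\sigma=\varphi^{-1}$, $\tau=1$ and $t=1$, has type I. If $C$ is any ring with two commuting automorphisms, then $C[[t]]$ and $C((t))$ have type II. So does $C$ itself, with the trivial valuation and $t=0$.

The expected mirror is the quotient of a $z$-annulus over $A$, with $az=z\tau(a)$, by the automorphism $z^na\mapsto z^nt^n\sigma(a)$. We record it as a sheaf of rings $\mathcal O$ on a circle (§4.1).

### 1.4. Infinitely loud curves

To repair Hamiltonian invariance, [LT, §1.16] proposes perturbing $L_{(0)}$ more and more "loudly" and taking a colimit. This gives the Laurent polynomials in place of $\mathbf F_p((z))$.

We make the amplitude infinite from the start. A loud curve is the graph of a function with integrable poles of both signs, for instance
$$y=-mx+|\sin\pi(x-\tfrac13)|^{-1/2}-|\sin\pi(x-\tfrac23)|^{-1/2}.\tag{1.4.1}$$
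Two loud curves meet infinitely often, and we complete their Floer cochains. In exchange, only finitely many polygons have given inputs. Loud curves of all rational slopes, with local systems of finitely generated projective modules, define a split-closed triangulated Fukaya category $\mathrm{Fuk}(T;\underline A)$ (§2.5). In it, $L_{(m)}$ denotes the object represented by (1.4.1).

### 1.5. Theorem

*Let $(A,\sigma,\tau,t)$ be an $F$-field of type I or II.*

1. *There is an equivalence $\mathrm{Fuk}(T;\underline A)\simeq\mathrm{Perf}(\mathcal O)$, induced by an $A_\infty$-functor and carrying $L_{(m)}$ to $\mathcal O(m)$. The $L_{(m)}$ split-generate.*
2. *Suppose $A$ is commutative and $\tau=1$, and put $P=\bigoplus_{m\ge0}\mathrm{HF}^0(L_{(0)},L_{(m)})$. The positive part of $P$ is the Dehn twist ring $\bigoplus_{m>0}\mathrm{CF}(L_{(0)},L_{(m)};\underline{\mathfrak a})$ of the straight lines, and*
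$$\mathrm{Fuk}(T;\underline A)\simeq\mathrm{Perf}(\operatorname{Proj}P).$$

For $A=R$ this reads $\mathrm{Fuk}(T;\underline R)\simeq\mathrm{Perf}(FF_{\mathbf F_q((z))}(R))$. The main theorem of [LT] is the statement about the positive part of $P$ when $R$ is an algebraically closed field. Witt vectors give more.

### 1.6. Theorem

*Let $R$ be as in §1.1. Take $A=W(R^\circ)[1/[\varpi]]$, $\sigma=\varphi^{-1}$, $\tau=1$ and $t=1$. Put $\mathbf Z_q=W(\mathbf F_q)$ and $\Lambda=\mathbf Z_q[[z]][1/z]$.*

1. *The mirror $\operatorname{Proj}P$ is flat over the principal ideal domain $\Lambda$.*
2. *Let $E$ be any local field with residue field $\mathbf F_q$, and map $\Lambda\to E$ by $z\mapsto\pi$. Then $P_m\otimes_\Lambda E=B_E^{\varphi=\pi^m}$ for $m>0$, compatibly with products. The fibre of the mirror at this closed point of $\operatorname{Spec}\Lambda$ is $FF_E(R)$.*
3. *There is an equivalence $\mathrm{Fuk}(T;\underline A)\otimes_\Lambda E\simeq\mathrm{Perf}(FF_E(R))$.*

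The torus, its coefficients and its polygon counts do not depend on $E$. The field enters only through the value given to $z$, which is the operation of going once around the vertical circle.

### 1.7. The Novikov parameter

In type II one may use ordinary smooth curves in place of loud ones (§3.4). So Theorem 1.5 also proves mirror symmetry for the twisted relative Floer theory of [LT] over $C[[t]]$, and for its specialization at $t=0$. The untwisted case is the theorem of [LP]. When $\tau\neq1$ the ring $\mathcal O$ is noncommutative.

Some hypothesis is necessary. Suppose $A$ is a valued field, $\lambda=1$ and $v(t)=0$. Then all terms of a triangle sum have the same valuation, so no product of nonzero elements converges. For nontrivially valued fields with $0\le v(t)<\infty$, the two types are therefore exactly the cases where the Dehn twist ring exists.

### 1.8. Methods and related work

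We compare polygons with a dg category by homological perturbation, following Kontsevich and Soibelman [KS]. Kajiura [K] did this for straight lines using step functions and delta functions, and §3 adapts his idea. Completed Floer complexes appear in [A] and [V]. Defining a Fukaya category by localization is due to Abouzaid and Seidel; see [GPS]. Mamaev [M] treats surfaces with boundary and coefficients in local systems of dg categories.

The ampleness lemma of §4.4 is modelled on results of Hartl–Pink [HP] and Kedlaya–Liu [KL]. Its uses in §§4.5 and 4.7 follow [AL] and [FS, §II.2]. We give proofs because our rings need not be perfectoid or commutative. Other ways of varying the local field are in [LH], for close fields, and in [BBK], over $\mathbf F_1$.

Our branes are transverse to the vertical circles, so skyscraper sheaves arise only through twisted complexes. If both holonomies rescale $v$ and the two factors generate a cyclic group, a change of basis of $\mathbf Z^2$ reduces to §1.3. We do not treat multiplicatively independent factors.

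## 2. Floer theory of loud curves

Throughout §§2–4 we fix an $F$-field of type I or II. In type I, $v(t^{\pm1})=0$ because $\sigma$ fixes $t$.

### 2.1. Curves and branes

Let $D=\mathbf Z\times(\frac12+\mathbf Z)$, the preimage of a point of $T$. Write $\langle y\rangle$ for the integer nearest to $y$.

A *curve* consists of integers $r>0$ and $d$ and a continuous function $f:\mathbf R\to[-\infty,\infty]$ with $f(x+r)=f(x)-d$. Its *poles*, where $f$ is infinite, must be isolated. We require $f$ to be smooth elsewhere and locally integrable. For $j\in\mathbf Z$, the value $f(j)$ must be finite and outside $\frac12+\mathbf Z$. The curve is *loud* if $f$ takes both values $\pm\infty$. Its *shape* is the datum $(r,d,(\langle f(j)\rangle)_{j\in\mathbf Z})$.

The *lifts* of a curve are the $\mathbf Z^2$-translates of its graph, indexed by $\mathbf Z^2/\mathbf Z(r,-d)$. A lift $\ell$ is the graph of a function $f_\ell$.

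A *brane* is a curve with a local system. This means finitely generated projective right $A$-modules $V_\ell$, with an action of $\mathbf Z^2$ by $\sigma^i\tau^n$-semilinear bijections $V_\ell\to V_{\ell+(i,n)}$. The trivial local system has $V_\ell=A$. We write $\gamma$ for the action of $(1,0)$.

### 2.2. Weights

For branes $L,L'$, a *pair* is a pair of lifts $(\ell,\ell')$, taken up to simultaneous vertical translation. A *coefficient* on it is an element of $\operatorname{Hom}_A(V_\ell,V'_{\ell'})$.

The lifts of a brane fall into finitely many vertical orbits. Choose a lift in each, and present its module by an idempotent matrix. Applying powers of $\tau$ presents the other modules. Each pair is uniquely $(\ell,\ell'+(0,n))$ with $\ell,\ell'$ chosen lifts, and a coefficient $a$ is a matrix. Let $v(a)$ be the least valuation of an entry, and define the *weight*
$$v_x(a)=v(a)+n\rho(x),\qquad \rho(x)=\begin{cases}\lambda^{-x}&\text{in type I,}\\0&\text{in type II.}\end{cases}$$
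Then
$$v_x(ba)\ge v_x(b)+v_x(a),\qquad v_{x+1}(\gamma a)=v_x(a)/\lambda+O(1),\tag{2.2.1}$$
and other choices change $v_x$ by $O(1)$. For bounded $x$ these errors are uniform in the pair and in $a$. Indeed, the operations shift $n$ by a bounded amount and multiply by $\tau$-translates of finitely many matrices.

### 2.3. Floer cochains

A set of curves is in *general position* if, for every choice of one lift $f_i$ of each:

- no two of the $f_i$ share a pole;
- the zeros of each $f_i-f_j$ are simple and are not integers;
- no point is a zero for two different sets $\{i,j\}$.

For a pair put $g=f_\ell-f_{\ell'}$. *Downstream* means rightwards where $g>0$ and leftwards where $g<0$. A zero of $g$ is a *source*, of degree 0, if $g$ increases there. Otherwise it is a *sink*, of degree 1. If $L$ is loud, $g$ takes both values $\pm\infty$ on every closed interval of length $r$. Hence
$$\text{sources and sinks alternate, at distances at most }r.\tag{2.3.1}$$

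Let $\mathrm{CF}(L,L')$ be the group of sums $\sum x\cdot a_x$, over all pairs and all their zeros $x\in(0,1)$, in which the weights $v_x(a_x)$ tend to infinity. We identify a generator with its $\mathbf Z^2$-translates.

### 2.4. Polygons

Take lifts $\ell_0,\dots,\ell_k$ of branes in general position. Near its poles, replace each function by a finite smooth one. Since poles are not shared, this can be done without changing the order of the functions at any point, or their values at integers.

A *polygon* is an orientation-preserving immersed disc with convex corners, bounded by these graphs. Its boundary runs counterclockwise from the output $x_0$ along $\ell_0$ to the input $x_1$, then along $\ell_1$ to $x_2$, and so on, returning along $\ell_k$. These are the rigid holomorphic polygons [S1, §13]. We name a corner by its abscissa.

Call a corner a *tip* if its two sides leave it in the same horizontal direction, and a *bend* otherwise.

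**Lemma.** *A polygon has exactly two tips, and is the region between an upper and a lower piecewise smooth graph. Convexity means that input tips have degree 0 and input bends have degree 1, with the opposite rule at the output.*

*Proof.* The function $x$ has no critical point in the interior or along a side. By convexity, each tip is a strict local extremum, and near a bend the level sets are single segments. So components of level sets appear and disappear at tips, and never merge or split. Since the disc is connected, there are two tips and every intermediate level set is one segment.

The lower boundary is traversed rightwards and the upper one leftwards. At an input tip this makes $f_{\ell_{i-1}}-f_{\ell_i}$ increasing. At a convex input bend it is decreasing. At the output the order of the two lifts is reversed. ∎

Orient all curves rightwards, and absorb spin structures into the local systems. The sign rule of [S2, §7], [LT, §2.4] gives a factor $(-1)^{\deg x_i}$ for each side $\ell_i$, $i\ge1$, traversed leftwards. It gives a further $(-1)^{\deg x_0}$ if $\ell_k$ is traversed leftwards. By the lemma, the sign is
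$$(-1)^{\#\{\text{upper input bends}\}},\quad\text{times }-1\text{ if the output is the left tip.}\tag{2.4.1}$$
Define
$$\mu_k(x_k\cdot a_k,\dots,x_1\cdot a_1)=\sum_u\pm\,x_0\cdot t^{\#(u\cap D)}a_k\cdots a_1.\tag{2.4.2}$$
The sum is over $\mathbf Z^2$-orbits of polygons whose inputs are translates of the given ones, with the coefficients translated accordingly. For loud branes, §3.3 shows that this sum is finite, extends continuously to $\mathrm{CF}$, and satisfies the $A_\infty$-relations.

### 2.5. The Fukaya category

Choose loud curves $\Gamma_1,\Gamma_2,\dots$ in general position, such that each of the countably many shapes occurs infinitely often. This can be done inductively by small translations. A horizontal translation separates the poles from the earlier ones. Then almost every vertical translation gives simple zeros, by Sard's theorem, and avoids the countably many forbidden abscissas.

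Let $\mathcal D$ be the following directed $A_\infty$-category. Its objects are the branes on the $\Gamma_i$. Morphisms from a higher index to a lower one are given by $\mathrm{CF}$. The only others are multiples of formal identities.

A closed degree zero element $c\in\mathrm{CF}(L,L')$ is a *quasi-unit* if composition with $c$ is a quasi-isomorphism $\mathrm{CF}(K,L)\to\mathrm{CF}(K,L')$ for every $K$ of higher index than $L$. We define $\mathrm{Fuk}(T;\underline A)$ by taking twisted complexes over $\mathcal D$, forming the quotient by the cones of quasi-units, and splitting idempotents. Independence of the $\Gamma_i$ follows from Theorem 1.5.

## 3. Polygons and step functions

### 3.1. Step cochains

Fix a pair and an integer $j$, and put $e=\langle f_\ell(j)\rangle-\langle f_{\ell'}(j)\rangle$. There are $|e|$ points of $D$ between the two lifts above $j$. A coefficient-valued function $s$ is *matched* at $j$ if
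$$s(j^+)=t^es(j^-)\ \text{ when }e\ge0,\qquad s(j^-)=t^{-e}s(j^+)\ \text{ when }e\le0.\tag{3.1.1}$$
Composites of matched functions are matched, because $e$ is additive and $t$ is central. Call $s$ *flat* if it is matched at the integers and locally constant elsewhere. A coefficient at a point has a unique flat extension downstream, which we call its *transport*. This does not require $t$ to be invertible.

A *step cochain* of degree 0 is a matched step function, whose values at jumps we ignore. One of degree 1 is a locally finite sum $\sum a_x\delta_x$ with $x\notin\mathbf Z$. Put
$$\partial s=\sum_{x\notin\mathbf Z}(s(x^-)-s(x^+))\delta_x,\qquad s\cdot a\delta_x=s(x^-)a\,\delta_x,\qquad a\delta_x\cdot s=a\,s(x^+)\delta_x.$$
Functions compose pointwise, and the product of two deltas is zero. Composition is associative and satisfies the Leibniz rule.

Take the direct sum over pairs, and complete for the weights, uniformly on compact sets. In degree 0 we get families of matched functions with one-sided limits everywhere, whose weights tend to infinity uniformly on compact sets. In degree 1 we get sums of deltas whose weights tend to infinity over each compact set. These conditions are local. By (2.2.1) they are preserved by $\gamma$ and by composition.

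We obtain a complex of sheaves $\underline\Omega(L,L')$ on $S^1=\mathbf R/\mathbf Z$. The global sections $\Omega(L,L')$ form a dg category $\Omega$, which depends only on shapes and local systems. A compactly supported step cochain on $\mathbf R$ gives an element of $\Omega(L,L')$ by summing its $\gamma$-translates. Such elements span a dense subgroup.

### 3.2. Flowing downstream

Let $L,L'$ be loud and in general position. We define $\iota:\mathrm{CF}\to\Omega$, $\mathrm{pr}:\Omega\to\mathrm{CF}$ and $h:\Omega^1\to\Omega^0$, one pair at a time.

- For a source $x$, $\iota(x\cdot a)$ is the transport of $a$ in both directions as far as the adjacent sinks, extended by zero. For a sink, $\iota(x\cdot a)=a\delta_x$.
- For a function, $\mathrm{pr}(s)=\sum x\cdot s(x^+)$, summed over the sources.
- Given $a\delta_x$, transport $a$ to the sink $b$ downstream of $x$, where it becomes $a'$. (If $x$ is a source, go left.) Put $\mathrm{pr}(a\delta_x)=b\cdot a'$. Let $h(a\delta_x)$ be this transport between $x$ and $b$, extended by zero, with sign $+$ if $b>x$ and $-$ if $b<x$.

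**Lemma.** *These maps extend continuously, and*
$$\mathrm{pr}\,\iota=1,\qquad \partial h+h\partial=\iota\,\mathrm{pr}-1.\tag{3.2.1}$$

*Proof.* The first identity, and the second in degree 1, are immediate. For a step function $s$ it follows that $s+h\partial s$ is flat between consecutive sinks. Just to the right of a source, $h\partial s$ vanishes. Hence $s+h\partial s=\iota\,\mathrm{pr}(s)$.

By (2.3.1) the maps move supports by at most $r$. In view of (2.2.1), it remains to bound the loss of weight under transport from $x$ to $x'$ in a bounded range, uniformly in the pair. In type II there is no loss. In type I write $g=g_0-n$, where $g_0$ is one of finitely many functions. The change of weight is
$$n(\rho(x')-\rho(x))=\int_x^{x'}g\,|\rho'|-\int_x^{x'}g_0\,|\rho'|.$$
The first integral is nonnegative because we move downstream. The second is bounded because $g_0$ is locally integrable. ∎

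The first integral is an area for the form $|\rho'|\,dx\,dy$, which is rescaled by the deck group. So in type I the torus behaves as a conformally symplectic surface, even at $t=1$.

### 3.3. Recovering the polygon maps

Regard $\Omega$ as an $A_\infty$-category with $\mu_1^\Omega=\partial$ and $\mu_2^\Omega(b,a)=(-1)^{\deg a}ba$. We use the perturbation lemma [S1, Prop. 1.12], whose formulas are valid over $\mathbf Z$. Given (3.2.1), put $F_1=\iota$ and $\tilde\mu_1=\mathrm{pr}\,\partial\,\iota$. For $k\ge2$ put
$$W_k=\sum_{0<j<k}\mu_2^\Omega(F_{k-j},F_j),\qquad F_k=hW_k,\qquad\tilde\mu_k=\mathrm{pr}\,W_k,\tag{3.3.1}$$
where $F_j$ takes the first $j$ inputs. The lemma says that the $\tilde\mu_k$ satisfy the $A_\infty$-relations and that the $F_k$ form an $A_\infty$-functor to $\Omega$. All these maps are continuous. On generators they are finite sums, by (2.3.1).

**Theorem.** *We have $\tilde\mu_k=\mu_k$. Consequently there is an $A_\infty$-functor $F:\mathcal D\to\Omega$ for which each $F_1:\mathrm{CF}(L,L')\to\Omega(L,L')$ is a homotopy equivalence.*

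*Proof.* Both sides are sums over orbits of tuples of lifts and corners, so fix one tuple. Define a *half-polygon ending at $x$* as a polygon whose output is replaced by a vertical side above $x$, running from $\ell_k$ to $\ell_0$. As in §2.4, it has one tip. It lies to the left of its vertical side exactly when $\ell_0$ is on top there. So it reaches that side travelling downstream for the pair $(\ell_0,\ell_k)$.

For $k\ge2$, degrees force $F_k=0$ unless exactly one input has degree 0. With exactly one such input, we claim that
$$F_k(x)=(-1)^{\#\{\text{upper bends}\}}\,t^{\#(u\cap D)}a_k\cdots a_1$$
if there is a half-polygon $u$ with these inputs ending at $x$, and that $F_k(x)=0$ otherwise. For $k=1$ this is the definition of $\iota$.

For $k\ge2$, each nonzero term of $W_k$ multiplies a function $F_{k-1}$ by a delta at $x_1$ or $x_k$. By general position the function does not jump there. Then $h$ attaches the strip between $\ell_0$ and $\ell_k$ to a half-polygon ending at that point. The new corner is a bend of degree 1, hence convex. Conversely, the bend nearest the vertical side of a half-polygon is $x_1$ or $x_k$, and cutting there reverses the construction.

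Transport supplies one factor $t$ for each point of $D$ in the new strip. The sign from $\mu_2^\Omega$ is $-$ for $x_1$ and $+$ for $x_k$. The sign from $h$ is $+$ rightwards and $-$ leftwards. Rightwards $\ell_0$ is on top, and leftwards $\ell_k$ is. So the product is $-1$ exactly for an upper bend. This proves the claim.

Suppose the output has degree 1. Replacing the last $h$ by $\mathrm{pr}$ continues the strip until it closes at a tip, and removes the sign of $h$. This gives each polygon with output at a tip once, with sign (2.4.1). The same description of $\tilde\mu_1$ is immediate.

Suppose the output $x_0$ has degree 0. Then $\mathrm{pr}$ evaluates $F_{k-j}F_j$ at $x_0$. There $f_{\ell_0}=f_{\ell_k}$, so the pairs $(\ell_0,\ell_j)$ and $(\ell_j,\ell_k)$ flow in opposite directions. The two half-polygons therefore glue along their vertical sides, making a convex bend at $x_0$. Cutting vertically through the output is the inverse operation. Signs and powers of $t$ multiply correctly. ∎

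### 3.4. Example: quiet curves

In type II, consider the smooth curves $y=-mx+a\cos2\pi x+b\sin2\pi x$, with small generic $(a,b)$ and trivial local systems. A downstream ray can now be infinite. Such a ray sweeps out infinitely many points of $D$, so transport along it tends to zero. Let $h$ and $\iota$ transport along the whole ray, and put $\mathrm{pr}(a\delta_x)=0$ on it.

Weights are $\gamma$-invariant and do not decrease under transport, so the maps are continuous. The proof of (3.2.1) is unchanged, except on an unbounded interval with no source. There, for compactly supported $s$, the function $s+h\partial s$ is flat and vanishes far upstream, so it is zero.

Thus §3.3 holds for these curves, with convergent sums. They may be used as the $\Gamma_i$ in §2.5 and §4.6, each $m$ occurring infinitely often. This gives the part of the ordinary relative Fukaya category split-generated by the $L_{(m)}$.

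The identities (3.2.1) also hold for the straight lines $L_{(0)},L_{(m)}$ with $m>0$. A source above an integer does no harm, since $e=0$ there.

## 4. The mirror

### 4.1. A ringed circle

Let $\mathcal O(L,L')$ be the kernel of $\partial$ on $\underline\Omega^0(L,L')$. A continuous map from an interval to an ultrametric group is constant, so its sections are convergent families of flat functions. Put
$$\mathcal O=\mathcal O(L_{(0)},L_{(0)}),\qquad\mathcal E_L=\mathcal O(L_{(0)},L),\qquad\mathcal O(m)=\mathcal E_{L_{(m)}}.$$
We regard sheaves on $S^1$ as $\gamma$-equivariant sheaves on $\mathbf R$. Over $(0,1)$, write $z^na$ for the coefficient $a$ on the pair $(y=0,\ y=n)$. Then $az=z\tau(a)$, and (3.1.1) gives the following descriptions.

*Type I.* The sections of $\mathcal O$ on an open interval $U\subset\mathbf R$ are the series $\sum_{n\in\mathbf Z}z^na_n$ with $v(a_n)+n\lambda^{-x}\to\infty$ for all $x\in U$. The action is $\gamma(z^na)=z^nt^n\sigma(a)$. For a compact interval $I$, the same condition defines a Banach ring $B_I$. So $\mathcal O$ describes the punctured open unit disc modulo $\gamma$.

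*Type II.* On $(0,1)$ the sheaf is constant with value $G=A\langle z^{\pm1}\rangle$, the ring of series with coefficients tending to zero. Its stalk at $0$ is the ring $N$ of such series $a_0+\sum_{n>0}(u_+^na_n+u_-^na_{-n})$, with $u_+u_-=u_-u_+=t$. There are two maps $N\to G$: restriction to the right, and restriction to the left followed by $\gamma$. They are
$$\alpha:(u_+,u_-,a)\mapsto(z,\,tz^{-1},\,a),\qquad\beta:(u_+,u_-,a)\mapsto(tz,\,z^{-1},\,\sigma a).$$
This is the gluing that defines the Tate curve, twisted by $\sigma$ and $\tau$.

In both types $\mathcal O(m)$ has a generator $\epsilon$ on $(-1,1)$, given by the pair $(y=0,\ y=-mx)$, with $\gamma\epsilon=\epsilon z^m$ on $(0,1)$. In type I this generator extends to $\mathbf R$.

Let $\mathrm{Perf}(\mathcal O)$ be the category of complexes of right $\mathcal O$-modules that are locally quasi-isomorphic to bounded complexes of summands of finite free modules. It is a thick subcategory of the derived category.

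### 4.2. Branes as vector bundles

**Proposition.** *Each $\mathcal E_L$ is locally a summand of a finite free module. The dg functor $L\mapsto\underline\Omega(L_{(0)},L)$ takes $L$ to a resolution of $\mathcal E_L$, and induces isomorphisms $H^i\Omega(L,L')\cong\operatorname{Ext}^i_{\mathcal O}(\mathcal E_L,\mathcal E_{L'})$.*

*Proof.* Work over $(j-1,j+1)$. In each vertical orbit choose the lift with $\langle f_\ell(j)\rangle=0$. Constant functions between these lifts and the $x$-axis are flat. So the presentations of the $V_\ell$ exhibit $L$ locally as a summand of finitely many copies of $L_{(0)}$. This proves the first assertion, and shows that
$$\underline\Omega(L,L')=\mathcal Hom_{\mathcal O}(\mathcal E_L,\underline\Omega(L_{(0)},L')).$$

It also reduces local surjectivity of $\partial$ to the case $L=L'=L_{(0)}$. There a primitive of $z^na\delta_x$ is its flat extension to the left if $n\ge0$, and minus its flat extension to the right if $n<0$. Neither loses weight, so the primitives can be summed.

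Thus $\underline\Omega(L,L')$ represents $R\mathcal Hom(\mathcal E_L,\mathcal E_{L'})$. Its terms are fine, since indicator functions of short arcs with non-integer endpoints give partitions of unity. So its global sections compute Ext. ∎

With §3.3 this gives $\mathrm{HF}^*(L,L')=\operatorname{Ext}^*(\mathcal E_L,\mathcal E_{L'})$ for loud branes in general position. In particular, loud Floer cohomology is invariant under all isotopies through loud curves that avoid $D$.

### 4.3. Theta series

In type I, given $m$, define the *order* of a monomial at $x$ by
$$\operatorname{ord}_x(z^na)=\lambda^xv(a)+n-mx.\tag{4.3.1}$$
The order of a series on an interval is the infimum over its terms and over $x$. Order is unchanged if we replace $x$ by $x+1$ and $b$ by $z^m\gamma(b)$ or $\gamma(b)z^m$.

**Proposition.** *For $m>0$, $H^0(\mathcal O(m))=\mathfrak a^m$ and $H^1(\mathcal O(m))=0$. If $A$ is commutative and $\tau=1$, multiplication of sections is the triangle product.*

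*Proof.* A section is an equivariant convergent family of flat functions on $\mathbf R$, one for each pair $(y=0,\ y=n-mx)$. This pair has a single zero, the source $n/m$, and a flat function is freely determined by its value there. Equivariance leaves the values at $k/m$ for $0\le k<m$. Over $(0,1)$, the value $a$ at $k/m$ produces the theta series of [LT],
$$\theta_{m,k}[a]=\sum_{i\in\mathbf Z}z^{mi+k}\,t^{mi(i-1)/2+ki}\,\sigma^i(a).\tag{4.3.2}$$
In type II the family always converges. In type I the $i$th weight is $\lambda^{-i}v(a)+(mi+k)\rho(x)$, which tends to infinity exactly when $v(a)>0$.

In type II, $H^1$ vanishes by §3.4, since there are no sinks. In type I, consider a term $z^na\delta_x$ of order $\nu$, with $0<x<1$. Its flat extension to $(-\infty,x)$ has order tending to infinity along the ray, so it defines a global primitive. We must choose the primitives so that their orders tend to infinity with $\nu$.

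If $n\ge\nu/2$, the left extension has order at least $\min(\nu,\nu/2-m)$. If $n<\nu/2$, then $\lambda^xv(a)>\nu/2$. Once $\nu\log\lambda\ge2m$, the order then increases to infinity to the right of $x$, and we use minus the right extension. Only finitely many terms of a cochain remain, and for them we use the left extension.

Finally, when $\tau=1$ the Dehn twist $(x,y)\mapsto(x,y-x)$ preserves $D$ and the coefficients. For commutative $A$ it identifies composition with multiplication of sections. Lifts of $L_{(0)},L_{(m)},L_{(m+m')}$ bound one triangle, possibly constant, with its inputs at the tips. Evaluating a product at the output transports the two inputs across the two halves of this triangle. The result is its contribution to the triangle product. ∎

### 4.4. Ampleness

**Lemma.** *Let $\mathcal H$ be a locally finitely presented right $\mathcal O$-module. For every large $m$, it is a quotient of a finite sum of copies of $\mathcal O(-m)$.*

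A map $\mathcal O(-m)\to\mathcal H$ is a section $\eta$ satisfying $\eta=\gamma(\eta)z^m$. In each type we construct such sections by successive approximation.

*Proof in type I.* Fix $x_*\in\mathbf R$. Choose an increasing sequence $b_j$, invariant under translation by 1, with $b_0<x_*<b_1$. Choose it so that $\mathcal H$ has a row $e_j$ of $k$ generators near each $[b_j,b_{j+1}]$. Put $I_j=[b_j-\varepsilon,b_{j+1}+\varepsilon]$ and $J_j=I_{j-1}\cap I_j$.

For small $\varepsilon$, the $J_j$ are disjoint and avoid $x_*$, and there are matrices over $B_{J_j}$ with $e_{j-1}=e_jM_j$ and $e_j=e_{j-1}M_j'$. Choose a Laurent polynomial matrix $M_j''$ so close to $M_j'$ that $M_j(M_j'-M_j'')$ raises orders on $J_j$ by at least 1. Make all choices $\gamma$-equivariantly.

Consider families $s_j\in B_{I_j}^k$ and $y_j\in B_{J_j}^k$ that are equivariant for $b\mapsto\gamma(b)z^m$. Put
$$\Delta(s,y)_j=s_j-M_js_{j-1}+(1-M_jM_j')y_j.$$
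Since $e_j(1-M_jM_j')=0$, an element of $\ker\Delta$ gives sections $e_js_j$ that glue to a map $\mathcal O(-m)\to\mathcal H$.

We claim that, for large $m$, every family of order at least $\nu$ in the target is $\Delta$ of a family of order at least $\nu-O(1)$. Constants here are independent of $m$ and $\nu$. For a monomial $z^na$,
$$\frac{d}{dx}\Big(\lambda^{-x}(\operatorname{ord}_x-\nu)\Big)=m\lambda^{-x}(x-\xi_n)\log\lambda,\qquad\xi_n=\frac{n-\nu}m+\frac1{\log\lambda}.\tag{4.4.1}$$
Let $y\in B_{J_j}^k$ have order at least $\nu$. Write $y=y'+y''$, where $y'$ contains the terms with $\xi_n\le b_j$. By (4.4.1), $y'$ converges on $I_j$ with order at least $\nu$, and has order at least $\nu+cm$ on $J_{j+1}$, for a constant $c>0$. The same holds for $y''$ on $I_{j-1}$ and $J_{j-1}$.

Take $s_j=y'$, $s_{j-1}=-M_j''y''$ and $y_j=y''$. The $j$th component of $\Delta$ is $y-M_j(M_j'-M_j'')y''$. The adjacent components have order at least $\nu+cm-O(1)$. Do this for the indices in one period and extend equivariantly. For large $m$ the error has order at least $\nu+1$, and iteration proves the claim.

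Now let $\kappa=\lfloor m\lambda^{-x_*}/(v(\varpi)\log\lambda)\rfloor$. Then
$$\operatorname{ord}_x(\varpi^\kappa)=m\chi(x)+O(1),\qquad\chi(x)=\lambda^{x-x_*}/\log\lambda-x.$$
The function $\chi$ has its unique minimum at $x_*$. Choose $\delta>0$ and a compact interval $I\subset I_0$ around $x_*$ with $\chi\ge\chi(x_*)+2\delta$ on $J_0\cup J_1$ and $\chi\le\chi(x_*)+\delta$ on $I$.

Start with the equivariant family generated by taking $s_0$ to be $\varpi^\kappa$ times a basis vector. By the claim, a correction of order at least $m(\chi(x_*)+2\delta)-O(1)$ puts it in $\ker\Delta$. The $k$ corrected vectors $s_0$ form a matrix $\varpi^\kappa(1+Y)$, with $\lambda^xv_x(Y)\ge m\delta-O(1)$ on $I$. For all large $m$ it is invertible over $B_I$, so the corresponding maps generate $\mathcal H$ on the interior of $I$. Finitely many such intervals cover the circle. ∎

*Proof in type II.* The sheaf $\mathcal H$ is constant on $(0,1)$, and a row $e$ of $k$ generators at $0$ generates it on $(-1,1)$. Over $(0,1)$ write $\gamma e=eM$ and $e=(\gamma e)M'$. For $s\in N^k$ and $y\in G^k$ put
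$$\Delta(s,y)=\alpha(s)-M\beta(s)z^m+(1-MM')y.$$
If $\Delta(s,y)=0$, then $es$ defines a map $\mathcal O(-m)\to\mathcal H$. Let $Z\subset N^k$ be the submodule generated by these $s$. It suffices to show $Z=N^k$.

Choose $c_0\ge0$ with $v(M),v(M')\ge-c_0$, and put $K=4c_0+1$. Let $M''$ be a truncation of $M'$ to exponents in $[-c,c]$ with $v(M(M'-M''))\ge K$. Put $n=\lfloor m/4\rfloor$.

Write $y=y^++y^-$, where $y^+$ contains the exponents $\ge2n$. Let $s^+$ be the series in $u_+$ with $\alpha(s^+)=y^+$. Let $s^-$ be the series in $u_-$ with $\beta(s^-)=-M''y^-z^{-m}$. Both involve only powers $\ge2n-c$. The additive map $\Theta y=(s^++s^-,y^-)$ lowers valuations by at most $c_0$, and
$$\Delta\Theta y-y=M(M''-M')y^--M\beta(s^+)z^m+\alpha(s^-).$$
The last two terms have valuation at least $v(y)-c_0+(2n-c)v(t)$. So for large $m$, $\Delta\Theta-1$ raises valuations by at least $K$, and $\Delta\Theta$ is invertible. Modulo $Z$, every $s$ is therefore congruent to the first component of $\Theta(\Delta\Theta)^{-1}\Delta(s,0)$.

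Apply this to $s=\mathbf e_iu_\pm^n$, with $\mathbf e_i$ a basis vector. For large $m$, up to terms of valuation at least $K$, the exponents of $\Delta(s,0)$ are $<2n$ for the upper sign and $\ge2n$ for the lower. So $s$ is congruent to a series in $u_\mp$ with powers $\ge2n-c$ and valuation at least $-2c_0$, plus an error of valuation at least $K-2c_0$. Multiplying by $u_\pm^{n-c}$ introduces a factor $t^{n-c}$ in that series. For large $m$ it follows that $\mathbf e_iu_\pm^{2n-c}$ is congruent to a vector of valuation at least $K-2c_0$.

Now apply it to $s=\mathbf e_i$. This vector is congruent to a combination of the $\mathbf e_ju_\pm^{2n-c}$ with coefficients of valuation at least $-2c_0$. It is thus congruent to a vector of valuation at least 1. So $Z$ contains the columns of an invertible matrix. ∎

### 4.5. Generation

**Proposition.** *The $\mathcal O(m)$ split-generate $\mathrm{Perf}(\mathcal O)$.*

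*Proof.* Let $K$ be perfect, with top cohomology sheaf in degree $i$. That sheaf is locally finitely presented, so it is a quotient of some $\mathcal O(-m)^k$. The circle has cohomological dimension one, so the surjection lifts to $\mathcal O(-m)^k[-i]\to K$. The cone is perfect and has lower top degree.

Repeating, we get a triangle $K'\to K\to K''$, with $K'$ a finite extension of shifts of the $\mathcal O(m)$ and $K''$ in arbitrarily low degrees. By compactness the local models of $K$ lie in a fixed range of degrees, so eventually $\operatorname{Hom}(K,K'')=0$. Then $K$ is a summand of $K'$. ∎

### 4.6. Proof of Theorem 1.5(1)

Let $\mathcal T$ be the homotopy category of twisted complexes over $\mathcal D$. By §§3.3 and 4.2 there is an exact functor $F:\mathcal T\to\mathrm{Perf}(\mathcal O)$. It is bijective on $\operatorname{Hom}(L,Y)$ whenever the brane $L$ has higher index than every brane occurring in $Y$.

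Each $\mathcal O(m)$ is the image of branes of arbitrarily high index. By §4.5, a closed degree zero Floer cochain is therefore a quasi-unit exactly when its image is invertible. In particular $F$ kills the subcategory $\mathcal N$ generated by the cones of quasi-units.

Given $L$, choose branes $L=L_0,L_1,\dots$ of increasing index with the same shape and local system. The identity of $\mathcal E_L$ lifts to quasi-units $L_{i+1}\to L_i$, and for every $Y$
$$\varinjlim_i\operatorname{Hom}_{\mathcal T}(L_i,Y)=\operatorname{Hom}(FL,FY).\tag{4.6.1}$$
Now $\operatorname{Hom}_{\mathcal T/\mathcal N}(L_i,Y)$ is independent of $i$. It is the colimit of $\operatorname{Hom}_{\mathcal T}(L_i,Y')$ over the maps $Y\to Y'$ with cone in $\mathcal N$. Exchanging the two colimits and using (4.6.1) identifies it with $\operatorname{Hom}(FL,FY)$.

So $\mathcal T/\mathcal N\to\mathrm{Perf}(\mathcal O)$ is fully faithful. By §4.5 it becomes an equivalence after splitting idempotents. ∎

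### 4.7. Proof of Theorem 1.5(2)

By §4.2, $P=\bigoplus_{m\ge0}H^0(\mathcal O(m))$, and §4.3 identifies its positive part. Put $X=\operatorname{Proj}P$.

For large $d$, §4.4 gives $f_1,\dots,f_k\in P_d$ generating $\mathcal O(d)$. Their Koszul complex on $S^1$ is exact. Twisting by $n>kd$ and using the vanishing of $H^1$ gives $P_n=\sum f_iP_{n-d}$. Hence the $D_+(f_i)$ cover $X$. The same holds for finitely many $f'_j\in P_{d+1}$. On $D_+(f_if_j')$ there is a unit of degree one, so $\mathcal O_X(1)$ is an ample line bundle on the quasi-compact scheme $X$. Consequently $\mathrm{Perf}(X)$ is the bounded derived category of vector bundles, and is split-generated by the $\mathcal O_X(n)$ [TT, §2], [N].

On a small arc $U$, each of the two families generates $\mathcal O(U)$ after trivializing $\mathcal O(1)$. We get compatible maps $\operatorname{Spec}\mathcal O(U)\to X$. Pulling back vector bundles and sheafifying gives an exact functor $\mathrm{Perf}(X)\to\mathrm{Perf}(\mathcal O)$ that takes $\mathcal O_X(n)$ to $\mathcal O(n)$. By §4.5 it remains to prove that the cone $Y$ of
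$$\bigoplus_{n\in\mathbf Z}R\Gamma(X,\mathcal O_X(n))\longrightarrow\bigoplus_{n\in\mathbf Z}R\Gamma(S^1,\mathcal O(n))$$
is acyclic.

After inverting $f_i$, both sides become $P[1/f_i]$. For the left side this is because $D_+(f_i)$ is affine, and for the right side it follows from §4.3. So the cohomology of $Y$ is $f_i$-power torsion for every $i$. Both sides become acyclic on tensoring with the Koszul complex of $f_1,\dots,f_k$, so $Y$ does too. An element that acts bijectively and locally nilpotently on a module forces the module to vanish. Removing the $f_i$ from the Koszul complex one at a time shows that $Y$ is acyclic. ∎

## 5. Specializing to a local field

### 5.1. Witt vector coefficients

Let $A=W(R^\circ)[1/[\varpi]]$, with
$$v\Big(\sum[c_i]p^i\Big)=\inf_iv(c_i).$$
Equivalently, $v(a)$ is the supremum of the $e$ with $a\in[\varpi]^eW(R^\circ)$. The ring $W(R^\circ)$ is $[\varpi]$-adically complete, so $A$ is a Banach ring. With $\sigma=\varphi^{-1}$, $\tau=1$ and $t=1$, it is an $F$-field of type I with $\lambda=q$.

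The ring $\Lambda=\mathbf Z_q[[z]][1/z]$ lies in $P_0$. It acts on $\Omega$, with $z$ sending a pair $(\ell,\ell')$ to $(\ell,\ell'+(0,1))$. Through §3.3 this makes the Fukaya category $\Lambda$-linear, and the equivalences of §4 respect this structure. By $\mathrm{Fuk}\otimes_\Lambda E$ we mean the derived base change of its morphism complexes, followed by the split-closed triangulated envelope.

Multiplication by a nonzero element of $\mathbf Z_q$ preserves $v$, since $p$ shifts Teichmüller expansions. So if $Q\in\Lambda$ is nonzero with lowest exponent $k$, then
$$v_x(Qb)=v_x(b)+k\rho(x)\qquad(b\in B_I,\ x\in I).\tag{5.1.1}$$
Thus multiplication by $Q$ on $B_I$ is injective with closed image. In particular $P$ is torsion-free over $\Lambda$, which proves Theorem 1.6(1).

### 5.2. The fibres

*Proof of Theorem 1.6(2) and (3).* The kernel of $\Lambda\to E$ is generated by an element $Q$. It is $p$ in equal characteristic, and the Eisenstein polynomial of $\pi$ otherwise. Let $B_{I,E}$ be the completion of $B_E^b$ for the valuations (1.1.1) with $\rho=q^{-x}$, $x\in I$.

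The subring $B^b=W(R^\circ)[[z]][1/z,1/[\varpi]]$ is dense in $B_I$. The substitution $z\mapsto\pi$ identifies $B^b/Q$ with $B_E^b$; in mixed characteristic this is Weierstrass division. The substitution does not decrease any $v_x$. Its set-theoretic section
$$\sum[c_n]\pi^n\longmapsto\sum[c_n]z^n$$
preserves every $v_x$. So $B_E^b$ carries the quotient valuation. Since $QB_I$ is closed, completing gives
$$B_I/QB_I=B_{I,E}.\tag{5.2.1}$$

For overlapping compact intervals, separating positive from negative powers shows that
$$0\to B_{I\cup J}\to B_I\oplus B_J\to B_{I\cap J}\to0$$
is exact. By (5.1.1) it stays exact modulo $Q$. So the sections of the sheaf $\mathcal O/Q$ over $\mathbf R$ are $\varprojlim_IB_{I,E}=B_E$. The equivariance condition $b=z^m\gamma(b)$ becomes $\varphi(b)=\pi^mb$, and hence
$$H^0(S^1,\mathcal O(m)/Q)=B_E^{\varphi=\pi^m}.$$
For $m>0$ we have $H^1(\mathcal O(m))=0$, so this group is $P_m/QP_m$. The identification is multiplicative. Since Proj depends only on the positive degrees, (2) follows.

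By flatness and the projection formula,
$$R\Gamma(X,\mathcal O_X(n))\otimes^{\mathbf L}_\Lambda E=R\Gamma(FF_E(R),\mathcal O(n))$$
for every $n$. The $\mathcal O(n)$ split-generate the perfect complexes on both schemes. So restriction induces $\mathrm{Perf}(X)\otimes_\Lambda E\simeq\mathrm{Perf}(FF_E(R))$, and (3) follows from Theorem 1.5. ∎

### 5.3. Example: $p$-adic periods from triangles

Here $\mathfrak a=\bigcup_{e>0}[\varpi]^eW(R^\circ)$. By (4.3.2), $z$ acts on $\mathrm{CF}(L_{(0)},L_{(m)};\underline{\mathfrak a})=\mathfrak a^m$ by
$$(a_0,\dots,a_{m-1})\longmapsto(\varphi(a_{m-1}),a_0,\dots,a_{m-2}).$$
This is the monodromy of the intersection points as $L_{(m)}$ is pushed once around the vertical circle. Take $q=p$ and $E=\mathbf Q_p$. For every $R$ and every $m>0$ we obtain an exact sequence
$$0\to\mathfrak a^m\xrightarrow{\ z-p\ }\mathfrak a^m\longrightarrow B_{\mathbf Q_p}^{\varphi=p^m}\to0,\qquad(a_k)\longmapsto\sum_{k=0}^{m-1}\sum_{i\in\mathbf Z}p^{mi+k}\varphi^{-i}(a_k).$$
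In this presentation, multiplication of periods is the triangle product on the torus.
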